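\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Approximate $K$-Conjugacy of Cantor--Manifold Extensions]{Approximate $K$-Conjugacy of Minimal Cantor--Manifold Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
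Lin, Liu and Wei characterized approximate $K$-conjugacy of rigid minimal Cantor--circle extensions by a finite coefficient $K$-condition. We extend their theorem to almost isometric extensions whose fiber is any closed connected smooth manifold, and we remove the rigidity hypothesis whenever the fiber has dimension at least two. The class contains all minimal circle extensions, all minimal isometric extensions, and all rigid minimal towers of circle extensions with homotopically trivial fiber maps. The $K$-theoretic criterion is sufficient for spheres of every dimension and for fiber maps isotopic to the identity. In general it must be stated in total $K$-theory and supplemented by isotopy data. Two uniquely ergodic counterexamples show that neither the isotopy data nor the hypothesis on the cocycles can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Giordano, Putnam and Skau \cite{GPS} proved that two Cantor minimal systems have isomorphic crossed products exactly when they are strongly orbit equivalent. Orbit equivalence becomes very restrictive once the space has nontrivial connected subsets. Lin and Matui \cite{LMAC} therefore introduced approximate $K$-conjugacy, which agrees with strong orbit equivalence on the Cantor space and remains flexible on other spaces.

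The theory has since been developed on products $\Omega\times F$ of a Cantor space and a connected fiber. Lin and Matui \cite{LM1,LM2} treated isometric cocycles on the circle, and Sun \cite{Sun} treated rotation cocycles on $\T^2$. Wei \cite{Wei} considered certain limits of uniformly Lipschitz coboundaries, on finite complexes with torsion-free $K$-theory. Recently Lin, Liu and Wei \cite[Theorem~2.3.1]{LLW} allowed arbitrary cocycles of circle homeomorphisms. They showed that approximate $K$-conjugacy is equivalent to the existence of an ordered $K$-isomorphism satisfying their finite coefficient $K$-condition. These $K$-theoretic criteria concern rigid systems, whose crossed products have tracial rank zero.

We ask how far the criterion survives when the circle is replaced by a closed manifold and rigidity is abandoned. Our main result, Theorem~\ref{thm:main}, answers this for the extensions that we call \emph{almost isometric}. This hypothesis is automatic on the circle, so the theorem contains that of \cite{LLW}. In dimension at least two it requires no rigidity, and it places no restriction on the $K$-theory of the fiber. For fiber maps isotopic to the identity it gives an explicit complete invariant (Theorem~\ref{thm:invariant}).

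One would like the criterion to hold for every fiber and every cocycle. Theorem~\ref{thm:sharp} disproves this, even for uniquely ergodic systems. The criterion fails for isometric cocycles on $\T^2$, and for isotopically trivial cocycles on a three-dimensional nilmanifold.

Two difficulties arise beyond the rigid circle case. The first is that the fiber is not ordered, so return maps cannot be matched by monotone interpolation. We use word length in the homeomorphism group instead, in the spirit of Mann and Rosendal \cite{MR}, and spread the correction along a tower, an idea familiar from Glasner and Weiss \cite{GW}. The second is that an approximate conjugacy no longer induces the correct map on invariant measures automatically. We show that every affine homeomorphism of the measure simplices compatible with the base can be realized. For this we triangulate the fiber and steer each simplex along its own pseudo-orbit, using a lemma of Nitecki and Shub \cite{NS}. This step needs dimension at least two. The skeleta are controlled by general position, as in Lindenstrauss's work on small boundaries \cite{Lind}. The division of the proof into normalization, tower correction and unitary equivalence is taken from \cite{LLW}.

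We do not treat non-rigid circle extensions, for which a sequel to \cite{LLW} has been announced. We also do not know whether every minimal extension with fiber $S^d$, $d\ge2$, is almost isometric.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} records the theorems we quote. Section~\ref{sec:ai} studies almost isometric extensions and their crossed products. Sections~\ref{sec:normal}, \ref{sec:towers} and~\ref{sec:aue} carry out the three stages of the proof, which is completed in Section~\ref{sec:proof}. The counterexamples are in Section~\ref{sec:counter}.

\section{The Main Result}\label{sec:main}

\subsection{Minimal Cantor--manifold extensions}

Let $F$ be a closed connected Riemannian manifold of dimension $d\ge1$. Give its homeomorphism group $G$ the right-invariant metric $\dist(f,g)=\max_z\dist(fz,gz)$. Since $G$ is locally contractible \cite{EK}, the homeomorphisms isotopic to the identity form an open normal subgroup $G_0$. For $\delta>0$ and $g\in G_0$ put
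\[
V_\delta=\{v\in G_0:\dist(v,1)<\delta\},\qquad
|g|_\delta=\min\{n\ge1:g\in V_\delta^n\}.
\]
The open sets $V_\delta^n$ exhaust $G_0$, so $|\cdot|_\delta$ is bounded on compact subsets of $G_0$. For every compact $E\subset G$ there is $\delta'>0$ with $gV_{\delta'}g^{-1}\subset V_\delta$ for all $g\in E$.

Let $\Omega_1,\Omega_2$ be Cantor spaces, and put $X=\Omega_1\times F$ and $Y=\Omega_2\times F$. We consider minimal homeomorphisms $T=\alpha\times\varphi$ of $X$ and $S=\beta\times\psi$ of $Y$, where
\[
T(\omega,z)=(\alpha\omega,\varphi_\omega z),\qquad S(\eta,z)=(\beta\eta,\psi_\eta z).
\]
All homeomorphisms between these spaces are such skew products. Write $\varphi^{(n)}_\omega=\varphi_{\alpha^{n-1}\omega}\cdots\varphi_\omega$. Let $A$ and $B$ be the crossed products of $T$ and $S$, with inclusions $j_A:C(X)\to A$ and $j_B:C(Y)\to B$. We identify the trace simplex of $A$ with the simplex $M(T)$ of invariant probability measures, and write $\rho_A:K_0(A)\to\Aff M(T)$ for the pairing. The system $T$ is \emph{rigid} if the projection $\pi:X\to\Omega_1$ induces a bijection $\pi_*:M(T)\to M(\alpha)$.

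\begin{df}
A cocycle over $\alpha$ is \emph{isometric} if it has the form $h_{\alpha\omega}k_\omega h_\omega^{-1}$, where $h,k:\Omega_1\to G$ are continuous and $k$ takes values in a compact subgroup. The system $T$ is \emph{almost isometric} if:
\begin{enumerate}
\item[(I1)] $\varphi$ is a uniform limit of isometric cocycles over $\alpha$;
\item[(I2)] for every $\delta>0$ and every compact $E\subset G$, the length $|\cdot|_\delta$ is $o(n)$ on $E\varphi^{(n)}_\omega E\cap G_0$, uniformly in $\omega$.
\end{enumerate}
\end{df}

Both conditions are invariant under conjugacy. If $\varphi$ takes values in $G_0$, then (I2) says that $\sup_\omega|\varphi^{(n)}_\omega|_\delta=o(n)$ for every $\delta$, because $efe'=(efe^{-1})(ee')$.

\begin{prop}\label{prop:examples}
A minimal system $T$ is almost isometric in each of the following cases.
\begin{enumerate}
\item[(a)] The cocycle is isometric.
\item[(b)] $F$ is a sphere and \textup{(I1)} holds.
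\item[(c)] $F=\T$ and the cocycle is arbitrary.
\item[(d)] $F=S^d$, the system is rigid, and $\varphi_\omega z=M_\omega z/\|M_\omega z\|$ for a continuous map $M:\Omega_1\to GL_{d+1}(\R)$.
\item[(e)] $F=\T^d$, and $T$ is a tower of extensions by circle homeomorphisms,
\[
(\varphi_\omega z)_i=z_i+h_i(\omega,z_1,\dots,z_i),\qquad h_i\in C(\Omega_1\times\T^i,\R),
\]
whose factor on $\Omega_1\times\T^{d-1}$ is rigid.
\end{enumerate}
\end{prop}

\subsection{Approximate \texorpdfstring{$K$}{K}-conjugacy}

We use the definition of \cite{LLW}.

\begin{df}
The systems $T$ and $S$ are \emph{approximately $K$-conjugate} if there are homeomorphisms $\gamma_n:Y\to X$ and $\sigma_n:X\to Y$, and isomorphisms $\Phi_n:A\to B$ and $\Psi_n:B\to A$, with the following properties. The $KL$-classes $[\Phi_n]$ and $[\Psi_n]$ are mutually inverse and independent of $n$. We have $\gamma_nS\gamma_n^{-1}\to T$ and $\sigma_nT\sigma_n^{-1}\to S$ uniformly. Finally, for $f\in C(X)$ and $g\in C(Y)$,
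\[
\|\Phi_nj_A(f)-j_B(f\circ\gamma_n)\|\to0,\qquad
\|\Psi_nj_B(g)-j_A(g\circ\sigma_n)\|\to0 .
\]
\end{df}

Uniform convergence to a homeomorphism implies uniform convergence of the inverses, so the latter needs no separate attention.

\begin{df}
An \emph{Elliott isomorphism} $(k,\Lambda)$ consists of an ordered unital graded isomorphism $k:K_*(A)\to K_*(B)$ and an affine homeomorphism $\Lambda:M(S)\to M(T)$ with $\rho_A(x)\circ\Lambda=\rho_B(kx)$ for $x\in K_0(A)$.

Homeomorphisms $\gamma_n:Y\to X$ and $\sigma_n:X\to Y$ satisfy the \emph{finite coefficient $K$-condition} for $k$ if, for each $x\in K_*(C(X))$ and $y\in K_*(C(Y))$,
\begin{equation}\label{eq:K}
k\,j_{A*}x=j_{B*}\gamma_n^*x,\qquad k^{-1}j_{B*}y=j_{A*}\sigma_n^*y
\qquad\text{for all large }n.
\end{equation}

They form a \emph{formal approximate conjugacy} if the base maps of $\gamma_nS\gamma_n^{-1}$ converge to $\alpha$, for large $n$ the fiber map of $\gamma_nS\gamma_n^{-1}$ at every $\omega$ is isotopic to $\varphi_\omega$, and the same holds with the systems interchanged.
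\end{df}

\subsection{The classification theorem}

\begin{thm}\label{thm:main}
Let $T$ and $S$ be almost isometric minimal extensions with fiber $F$. If $\dim F=1$, assume that they are rigid. Consider the following conditions.
\begin{enumerate}
\item $T$ and $S$ are approximately $K$-conjugate.
\item There are an Elliott isomorphism $(k,\Lambda)$ and homeomorphisms satisfying the finite coefficient $K$-condition for $k$.
\item There are an isomorphism $\Phi:A\to B$ and a formal approximate conjugacy satisfying \eqref{eq:K} in total $K$-theory, with $k=\Phi_*$.
\end{enumerate}
Then $(1)\Leftrightarrow(3)\Rightarrow(2)$. All three conditions are equivalent if $F$ is a sphere, or if all fiber maps of $T$ and $S$ are isotopic to the identity.

Moreover, given $\Phi$ as in \textup{(3)}, one can choose $\Phi_n$ and $\Psi_n$ with the same $KL$-classes and trace maps as $\Phi$ and $\Phi^{-1}$. For rigid systems one can take $\Phi_n=\Ad(u_n)\circ\Phi$ and $\Psi_n=\Ad(w_n)\circ\Phi^{-1}$ with unitaries $u_n,w_n$, and $\Lambda$ may be omitted from \textup{(2)}.
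\end{thm}

Let $D_\alpha=C(\Omega_1,\Z)/\{f\circ\alpha-f\}$ be the dimension group of the base. We also write $\rho_A$ for its pairing with $M(T)$. Suppose that $\varphi$ takes values in $G_0$. A unitary $u\in M_m(C(F))$, regarded as a function on $X$, then satisfies $\det u\circ T=e^{2\pi ih}\det u$ for some $h\in C(X,\R)$. The function $h$ is unique modulo $C(\Omega_1,\Z)$, and a homotopy of $u$ changes it by a coboundary. This defines the \emph{rotation homomorphism}
\[
R_T:K^1(F)\longrightarrow\Aff M(T)/\rho_A(D_\alpha),\qquad
R_T[u]=\Bigl[\mu\mapsto\int h\,d\mu\Bigr].
\]

\begin{thm}\label{thm:invariant}
In Theorem~\ref{thm:main}, suppose that all fiber maps are isotopic to the identity. Then \textup{(1)--(3)} are equivalent to the following condition.
\begin{enumerate}
\item[(4)] There are a unital order isomorphism $\kappa:D_\alpha\to D_\beta$, an affine homeomorphism $\Lambda:M(S)\to M(T)$ and a group automorphism $\lambda$ of $K^1(F)$ such that
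\[
\rho_A(a)\circ\Lambda=\rho_B(\kappa a),\qquad R_T(x)\circ\Lambda=R_S(\lambda x)
\qquad(a\in D_\alpha,\ x\in K^1(F)).
\]
\end{enumerate}
\end{thm}

\begin{rem}
If $H^1(F;\Z)=0$, then $R_T=0$. For example, minimal extensions by $SO(d+1)$-valued cocycles on $S^d$, $d\ge2$, are classified by $D_\alpha$, $M(T)$ and their pairing. Two rigid ones are approximately $K$-conjugate exactly when their bases are strongly orbit equivalent.
\end{rem}

\begin{thm}\label{thm:sharp}
In each of the following classes there are uniquely ergodic minimal extensions which satisfy \textup{(2)} but not \textup{(1)}:
\begin{enumerate}
\item[(a)] extensions with fiber the Heisenberg manifold and fiber maps isotopic to the identity;
\item[(b)] isometric extensions with fiber $\T^2$.
\end{enumerate}
\end{thm}

\subsection{Sketch of the proof}

Starting from (2), we first obtain a formal approximate conjugacy. For isotopically trivial cocycles this requires changing $k$. For spheres with essential orientation reversal it uses Eulerian paths in a double cover of a finite graph.

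We then correct the fiber maps on tall towers. Each tower is cut into blocks. On most of a block we steer the orbits so that their averages are those prescribed by $\Lambda$. Conditions (I1) and (I2) allow us to restore the return map on a short final part of the block.

The resulting embeddings of $C(X)$ agree asymptotically with $\Phi j_A$ in total $K$-theory and on traces. Without rigidity their determinants may still differ. We show that this discrepancy factors through $K_1(A)$, so it can be absorbed by changing $\Phi$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cantor minimal systems}

The first-return towers over a small clopen set have arbitrarily large heights, and cutting their bases into clopen pieces gives Kakutani--Rokhlin partitions. If $\cP$ is such a partition for $\alpha$, then every homeomorphism $\alpha'$ close to $\alpha$ satisfies $\alpha'U=\alpha U$ for $U\in\cP$, and thus has the same towers. The group $D_\alpha$ is torsion-free and has dense image in $\Aff M(\alpha)$.

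\begin{lem}[{\cite[Theorem~2.6 and Lemma~4.7]{LMAC}}]\label{lem:base}
For every unital order isomorphism $\kappa:D_\alpha\to D_\beta$ there are homeomorphisms $g_n:\Omega_2\to\Omega_1$ such that $g_n\beta g_n^{-1}\to\alpha$ and $[f\circ g_n]=\kappa[f]$ for all $n$ and all $f\in C(\Omega_1,\Z)$.
\end{lem}

Indeed, the first cited result gives a homeomorphism inducing $\kappa$, and the second corrects it by elements of the topological full group of $\beta$.

\subsection{Homeomorphisms of manifolds}

For $F=S^d$, the group $G_0$ consists of the homeomorphisms of degree one, by the stable homeomorphism theorem \cite{Kirby,Quinn}. In this case each $|\cdot|_\delta$ is bounded, by de Cornulier's appendix to \cite{CF}.

\begin{lem}[{\cite[Lemma~13]{NS}}]\label{lem:NS}
Suppose $d\ge2$. For every $\delta>0$ there is $\delta'>0$ with the following property. If $y_1,\dots,y_m\in F$ are distinct, $z_1,\dots,z_m\in F$ are distinct, and $\dist(y_i,z_i)<\delta'$ for all $i$, then some $v\in V_\delta$ satisfies $vy_i=z_i$ for all $i$. Here $\delta'$ does not depend on $m$.
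\end{lem}

\subsection{The Pimsner--Voiculescu sequence and traces}

We have $K^*(X)=C(\Omega_1,K^*(F))$, and likewise with finite coefficients. In particular, a homeomorphism $\id\times c$ with $c:\Omega_1\to G_0$ acts trivially on the total $K$-theory $\underline K(C(X))$. The Pimsner--Voiculescu sequence \cite{PV} reads
\[
0\to\operatorname{coker}(1-T^*|_{K^i(X)})\xrightarrow{\ j_{A*}\ }K_i(A)\xrightarrow{\ \partial\ }\ker(1-T^*|_{K^{1-i}(X)})\to0 .
\]
With a suitable sign convention for $\partial$, the trace formula of Connes \cite{Connes} (see also \cite{Exel}) says the following. If $x\in K_0(A)$ and $\partial x=[u]$, there is $h\in C(X,\R)$ with
\begin{equation}\label{eq:trace}
\det u\circ T=e^{2\pi ih}\det u,\qquad
\rho_A(x)(\mu)=\int h\,d\mu\quad(\mu\in M(T)).
\end{equation}
Here $x$ corresponds to a unitary on the mapping torus extending $u$, and $h$ is the winding of its determinant along the flow segments.

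\subsection{Classification and uniqueness}

The algebras $A$ and $B$ are $\mathcal Z$-stable \cite{TW}. Hence a nonzero $x\in K_0(A)$ is positive exactly when $\rho_A(x)$ is strictly positive, and every state on $K_0(A)$ comes from a trace. By \cite{LinCP} they belong to the class classified in \cite{GLN}. Within this class every isomorphism of Elliott invariants is induced by an isomorphism of algebras.

The class contains the family $\mathcal A_1$ of infinite-dimensional unital simple AH-algebras of tracial rank at most one. By Villadsen's theorem \cite{Vil} (see also \cite{LinTR1}), an Elliott invariant is realized in $\mathcal A_1$ provided that $K_0$ is simple, weakly unperforated, noncyclic modulo torsion and has Riesz interpolation, and that extreme traces give extreme states on $K_0$.

For $B\in\mathcal A_1$, let $W_B$ be the space of continuous affine functions on its trace simplex modulo $\overline{\rho_B(K_0(B))}$. Let $\Det$ be the de la Harpe--Skandalis determinant. It is a continuous $W_B$-valued homomorphism on the unitaries over $B$ with trivial $K_1$-class. It vanishes on commutators and sends $e^{2\pi ih}$ to the class of $\tau\mapsto(\tau\otimes\operatorname{Tr})(h)$.

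\begin{thm}[{\cite[Sections~5 and~6]{LinAH}}]\label{thm:Lin}
Let $A,B\in\mathcal A_1$.
\begin{enumerate}
\item[(i)] If $\xi\in KL(A,B)$ is invertible and $(\xi_*,\Lambda)$ is an Elliott isomorphism, then some isomorphism $\Phi:A\to B$ induces $\xi$ and $\Lambda$. For any such $\Phi$ and any homomorphism $\theta:K_1(A)\to W_B$, there is another such isomorphism $\Phi'$ with $\Det(\Phi'(v)\Phi(v)^*)=\theta[v]$ for all unitaries $v$ over $A$.
\item[(ii)] Let $a,a_n,b_n:C(X)\to B$ be unital monomorphisms. Suppose that $a_n$ and $b_n$ eventually agree on each element of $\underline K(C(X))$; that $\tau a_n(f)$ and $\tau b_n(f)$ tend to $\tau a(f)$ uniformly in the trace $\tau$, for each $f$; and that $\Det(b_n(u)a_n(u)^*)\to0$ for each unitary $u$ over $C(X)$. Then there are unitaries $u_n\in B$ with $\|u_na_n(f)u_n^*-b_n(f)\|\to0$ for all $f$.
\end{enumerate}
\end{thm}

Part (i) combines the existence and uniqueness theorems of \cite{LinAH} with Elliott's intertwining. Part (ii) is the sequential form of \cite[Theorem~5.3]{LinAH}. The lower bound on the measures of balls required there is supplied by the fixed embedding $a$.

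\section{Almost isometric extensions and \texorpdfstring{$K$}{K}-theory}\label{sec:ai}

\subsection{Examples}

We use the following width estimate of Lin, Liu and Wei. For quasiperiodic bases, compare \cite{BJ}.

\begin{lem}[{\cite[Proposition~6.2.3]{LLW}}]\label{lem:width}
Let $(x,u)\mapsto(Rx,p_xu)$ induce a minimal homeomorphism of $Z\times\T$, where $Z$ is compact metrizable and $p_x$ is a continuous family of increasing degree-one homeomorphisms of $\R$. For $\delta>0$, let $P^n_\pm(x)$ be the $n$-fold product of the cocycle $p\pm\delta$ over $R$. Then $P^n_+(x)u-P^n_-(x)u>4$ for all $x,u$ and all large $n$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
In (a), all products $\varphi^{(n)}_\omega$ lie in one compact set. In (b), the length $|\cdot|_\delta$ is bounded. So (I2) holds in both cases.

For (c), \cite[Proposition~6.3.1]{LLW} states in particular that a minimal circle extension is a uniform limit of base-preserving conjugates of any circle extension with the same base and fiber degrees. Apply it to $(\omega,z)\mapsto(\alpha\omega,\deg(\varphi_\omega)z)$ and use (b).

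For (d), normalize $|\det M_\omega|=1$. If an ergodic measure of $\alpha$ had two different Lyapunov exponents, the unit spheres of two Oseledets subbundles would carry different invariant lifts of it. By rigidity, therefore, all exponents vanish. Bochi and Navas \cite{BN} proved that such a matrix cocycle is a uniform limit of cocycles cohomologous to orthogonal ones. Now use (b).

For (e), let $T_i$ be the factor on $\Omega_1\times\T^i$. It is minimal, and it is rigid for $i<d$.

\smallskip\noindent\textbf{Step 1. Condition (I2).}
Birkhoff sums of $h_i$ vary by at most $1$ along the $i$-th circle. Hence $\int h_i\,d\mu$ depends only on the image of $\mu$ in $M(T_{i-1})$, and so only on $\pi_*\mu$. It follows that $\sum_{j<n}h_i\circ T^j$ has oscillation $o(n)$ on the fibers of $\pi$, uniformly. Otherwise, limits of empirical measures of pairs of points in a common fiber would contradict the preceding sentence.

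The map $\varphi^{(n)}_\omega$ is a product of $d$ maps, each changing one coordinate, starting with the last. After subtracting integers, their displacements are $o(n)$. Linear interpolation of each displacement is an isotopy, and subdividing it gives $|\varphi^{(n)}_\omega|_\delta=o(n)$.

\smallskip\noindent\textbf{Step 2. Condition (I1).}
We show by induction that $T_i$ is a limit of base-preserving conjugates of $\alpha\times\id$. This is trivial for $i=0$. Write $T_i(x,u)=(T_{i-1}x,p_xu)$, fix $\delta>0$, and put $a^\pm_n(x)=P^n_\pm(x)0$. Since
\[
|a^\pm_{n+m}-a^\pm_n-a^\pm_m\circ T_{i-1}^n|\le1,
\]
the limits $r_\pm(\mu)=\lim n^{-1}\int a_n^\pm\,d\mu$ exist, with error at most $1/n$ at the $n$-th term. They are thus continuous affine functions on $M(T_{i-1})=M(\alpha)$, and $r_-<r_+$ by Lemma~\ref{lem:width}. As $D_\alpha$ has dense image in $\Aff M(\alpha)$, we can subtract an element of $C(\Omega_1,\Z)$ from $p$ to arrange $r_-<0<r_+$. Then $a_n^\pm\to\pm\infty$ uniformly. So for some $N$,
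\[
P^N_-(x)u<u-1,\qquad P^N_+(x)u>u+1\qquad\text{for all }x,u.
\]
These inequalities persist when the products are formed over a base-preserving conjugate $R$ of $\alpha\times\id$ close to $T_{i-1}$. With such products, put
\[
b_x(u)=\sup_{n\ge0}\ \max\{P^n_-(R^{-n}x)u,\ P^n_+(x)^{-1}u\}.
\]
Both terms are less than $u$ for large $n$, uniformly. The supremum is therefore a finite maximum, and $b_x$ is a continuous family of increasing degree-one homeomorphisms. Shifting $n$ by one in each term gives
\[
p_x(b_xu)-\delta\le b_{Rx}u\le p_x(b_xu)+\delta .
\]
Thus $(x,u)\mapsto(Rx,b_{Rx}b_x^{-1}u)$ is close to $T_i$. It is conjugate to $R\times\id$, and hence to $\alpha\times\id$, by a base-preserving map.
\end{proof}

\subsection{Frames}

Suppose that $T$ satisfies (I1). Given a homeomorphism $\beta$ of $\Omega_1$ and a point $\omega$, write $\omega_j=\beta^j\omega$ and $\varphi_j=\varphi_{\omega_j}$.

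\begin{lem}\label{lem:frames}
For every $\delta>0$ there are a compact symmetric set $E\subset G$ containing $1$ and a neighborhood $\cN$ of $\alpha$ such that, for all $\beta\in\cN$ and $\omega$, there are $P_0=1,P_1,P_2,\ldots\in E$ with $P_{j+1}P_j^{-1}\in V_\delta\varphi_j$.
\end{lem}

\begin{proof}
Choose an isometric cocycle with $h_{\alpha\omega}k_\omega h_\omega^{-1}\in V_\delta\varphi_\omega$ for all $\omega$, where $k$ has values in the compact group $H$. By compactness, this remains true with $\alpha$ replaced by a nearby $\beta$. Take $E=h(\Omega_1)Hh(\Omega_1)^{-1}$ and $P_j=h_{\omega_j}k_{\omega_{j-1}}\cdots k_{\omega_0}h_{\omega_0}^{-1}$.
\end{proof}

\subsection{The crossed products}

\begin{prop}\label{prop:TR1}
If $T$ is minimal and almost isometric, then
\[
\overline{\rho_A(K_0(A))}=\{a\circ\pi_*:a\in\Aff M(\alpha)\}.
\]
Moreover $A\in\mathcal A_1$, and $W_A$ is a real Banach space, which is zero if $T$ is rigid.
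\end{prop}

\begin{proof}
The right side is the closure of $\rho_A(D_\alpha)$. For the other inclusion, let $x\in K_0(A)$ and take $w=\det u$ and $h$ as in \eqref{eq:trace}. Write $w_\omega=w(\omega,\cdot)$, and choose $\delta$ so that $|w_\omega(z)-w_\omega(z')|<1$ whenever $\dist(z,z')<\delta$. Lemma~\ref{lem:frames} and (I2) give $\varphi^{(n)}_\omega=v_1\cdots v_mP_n$ with $v_i\in V_\delta$, $P_n\in E$ and $m=o(n)$.

On the fiber over $\omega$, the sum $\sum_{j<n}h\circ T^j$ is a real lift of
\[
\frac{w_{\alpha^n\omega}\circ v_1\cdots v_mP_n}{w_{\alpha^n\omega}\circ P_n}\cdot\frac{w_{\alpha^n\omega}\circ P_n}{w_\omega}.
\]
By telescoping, the first factor has a lift bounded by $m$. The second is then null-homotopic and lies in a fixed compact subset of $C(F,\T)$, so its lifts have bounded oscillation. Hence $n^{-1}\sum_{j<n}h\circ T^j$ is within $o(1)$ of a continuous function of $\omega$. This proves the equality, and with it the assertions on $W_A$.

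Consequently $K_0(A)$ has state space $M(\alpha)$ and carries the strict order from a homomorphism with dense range in $\Aff M(\alpha)$. Since $M(\alpha)$ is a Choquet simplex, $K_0(A)$ is simple, weakly unperforated, noncyclic modulo torsion, and has Riesz interpolation. Also $\pi_*$ sends ergodic measures to ergodic measures. Villadsen's theorem and classification give $A\in\mathcal A_1$.
\end{proof}

\section{Base and isotopy normalization}\label{sec:normal}

\subsection{Fiber maps isotopic to the identity}

\begin{prop}\label{prop:trivial}
Let $T$ and $S$ be minimal, with all fiber maps in $G_0$. Then \textup{(2)} and \textup{(4)} are equivalent. If the systems are almost isometric, these conditions imply \textup{(3)}.
\end{prop}

\begin{proof}
Put $A_\alpha=C(\Omega_1)\rtimes_\alpha\Z$. Since $G_0$ is connected and locally contractible, $\varphi$ is homotopic to the trivial cocycle. The homotopy defines a crossed product of $C(X\times[0,1])$. Its endpoint evaluations are $KK$-equivalences, by the Pimsner--Voiculescu sequence and the UCT. Hence $A$ is $KK$-equivalent to $A_\alpha\otimes C(F)$, compatibly with the inclusions of $C(X)$. The K\"unneth formula gives
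\begin{equation}\label{eq:split}
K_i(A)=(D_\alpha\otimes K^i(F))\oplus K^{1-i}(F).
\end{equation}
Here $j_{A*}$ is the quotient map onto the first summand, and $\partial$ is the projection onto the second. We have $\rho_A(a\otimes b)=\operatorname{rank}(b)\rho_A(a)$. By \eqref{eq:trace}, the function $\rho_A(x)$ represents $R_T(\partial x)$. The same holds for $B$.

Assume (2). Each $\gamma_n^*$ maps $C(\Omega_1,\Z)$ positively onto $C(\Omega_2,\Z)$. So \eqref{eq:K} shows that $k$ restricts to a unital order isomorphism $\kappa:D_\alpha\to D_\beta$. It also shows that $k$ maps the image of $j_{A*}$ onto that of $j_{B*}$. Let $\lambda$ be the induced automorphism of the quotient $K^1(F)$. Then (4) holds.

Assume (4). Regard $K^1(F)$ as the second summand of $K_0$. The homomorphism $x\mapsto\rho_A(x)\circ\Lambda-\rho_B(\lambda x)$ has values in the torsion-free group $\rho_B(D_\beta)$. Since $K^1(F)$ is finitely generated, it lifts to a homomorphism $\ell:K^1(F)\to D_\beta$. Define
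\[
k_0(a\otimes b,x)=(\kappa a\otimes b+\ell(x)\otimes1,\lambda x),\qquad
k_1(a\otimes b,x)=(\kappa a\otimes b,x).
\]
This is a unital graded isomorphism compatible with $\Lambda$. It preserves order, because order is determined by traces. Take $g_n$ from Lemma~\ref{lem:base}, put $\gamma_n=g_n\times\id$, and define $\sigma_n$ in the same way from $\kappa^{-1}$. These maps form a formal approximate conjugacy satisfying \eqref{eq:K}. In particular, (2) holds.

To pass to total $K$-theory we lift $k$ with some care. Choose $\bar\kappa\in KK(A_\alpha,A_\beta)$ inducing $\kappa$ on $K_0$ and the identity on $K_1=\Z$. Choose $\iota\in KK^1(A_\alpha,\mathbb C)$ inducing an isomorphism $K_1(A_\alpha)\to\Z$. The map $k-(\bar\kappa\otimes1)_*$ kills the first summands in \eqref{eq:split}. By the UCT it is induced by $\zeta\circ(\iota\otimes1)$ for some $\zeta\in KK^1(C(F),B)$. Thus
\[
\xi=\bar\kappa\otimes1+\zeta\circ(\iota\otimes1)
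\]
is a $KK$-equivalence inducing $k$.

Since $K_*(C(\Omega_1))$ is free, $KK$-classes with domain $C(\Omega_1)$ are determined by $K$-theory. Hence $\iota$ restricts to zero on $C(\Omega_1)$, and $\bar\kappa$ restricts to the class of $g_n^*:C(\Omega_1)\to A_\beta$. It follows that $\xi\circ[j_A]=[j_B\gamma_n^*]$, and similarly $\xi\circ[j_A\sigma_n^*]=[j_B]$. For almost isometric systems, Proposition~\ref{prop:TR1} and Theorem~\ref{thm:Lin}(i) give an isomorphism $\Phi$ with the $KL$-class of $\xi$. This proves (3).
\end{proof}

\subsection{Spheres}

For a continuous sign $s:\Omega_1\to\{\pm1\}$, put
\[
Q_s=C(\Omega_1,\Z)/\{s\cdot(f\circ\alpha)-f\}.
\]
Call $s$ a \emph{coboundary} if $s=a\cdot(a\circ\alpha)$ for a continuous sign $a$. A nonzero solution of $s\cdot(f\circ\alpha)=f$ has constant modulus, so one exists exactly when $s$ is a coboundary.

For the circle, the next result is essentially \cite[Proposition~5.4.4]{LLW}. The use of the two-torsion class of $Q_s$ comes from there.

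\begin{prop}\label{prop:sphere}
If $F=S^d$ and the systems are minimal and almost isometric, then \textup{(2)} implies \textup{(3)}.
\end{prop}

\begin{proof}
Put $s=\deg\varphi$ and $t=\deg\psi$. We have $K^*(X)=C(\Omega_1,\Z)^2$, and $T^*$ acts on the second copy with the twist $s$. Hence the image of $j_{A*}$ is $D_\alpha\oplus Q_s$. Its cokernel has rank two if $s$ is a coboundary, and rank one otherwise. By \eqref{eq:K}, either both signs are coboundaries or neither is. In the first case, conjugate by fiberwise reflections and apply Proposition~\ref{prop:trivial}. Assume from now on that neither is.

Let $g_n$ and $\ep_n$ be the base map and fiber degree of $\gamma_n$. By \eqref{eq:K}, $k$ restricts to isomorphisms $\kappa:D_\alpha\to D_\beta$ and $\kappa':Q_s\to Q_t$. For each $f\in C(\Omega_1,\Z)$ and large $n$, the pair $(g,\ep)=(g_n,\ep_n)$ satisfies
\begin{equation}\label{eq:classes}
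[f\circ g]=\kappa[f]\ \text{ in }D_\beta,\qquad
[\ep\cdot(f\circ g)]=\kappa'[f]\ \text{ in }Q_t .
\end{equation}
Let $\cP$ be a clopen partition of $\Omega_1$ on whose members $s$ is constant. Let $\mathcal E$ consist of the nonempty sets $U\cap\alpha^{-1}U'$ with $U,U'\in\cP$. Fix $(g,\ep)$ satisfying \eqref{eq:classes} for all $f$ constant on the members of $\mathcal E$.

\smallskip\noindent\textbf{Step 1. A graph.}
Let $\mathcal G$ have vertex set $\cP\times\{\pm1\}$. For $e=U\cap\alpha^{-1}U'$ in $\mathcal E$ and $a=\pm1$, draw an edge $(e,a)$ from $(U,a)$ to $(U',s(e)a)$. This is a double cover of a connected graph, and it is connected because $s$ is not a coboundary. Write $\partial:C_1\to C_0$ for its integral chain complex.

On $\widehat\Omega=\Omega_2\times\{\pm1\}$, the map $\widehat\beta(\eta,a)=(\beta\eta,t(\eta)a)$ is minimal, because $t$ is not a coboundary. Put $\nabla y=y\circ\widehat\beta-y$. A map from $\widehat\Omega$ to $C_i$ will be called \emph{equivariant} if it is locally constant and commutes with the change of sign. Define such a map by $\ell(\eta,a)=(e,\ep(\eta)a)$, where $g\eta\in e$.

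For $f:\mathcal E\to\Z$ define functionals on $C_1$ by $f^+(e,a)=f(e)$ and $f^-(e,a)=af(e)$. On $\Omega_2\times\{1\}$, the functions $f^+\ell$ and $f^-\ell$ are those on the left sides of \eqref{eq:classes}. The relations of $D_\beta$ and $Q_t$ are the images under $\nabla$ of the even and odd functions, respectively. So the classes in \eqref{eq:classes} do not change if we add $\nabla y$ to $\ell$, with $y$ equivariant.

\smallskip\noindent\textbf{Step 2. Normalizing the boundary.}
The coefficient of $(U,\pm1)$ in $\partial\ell$ is $\frac12(f_1^+\pm f_2^-)\ell$, where $f_1=1_U\circ\alpha-1_U$ and $f_2=s\cdot(1_U\circ\alpha)-1_U$. By \eqref{eq:classes}, twice this coefficient vanishes in the torsion-free group $D_{\widehat\beta}$. Hence $\partial\ell=\nabla w$ for some $w:\widehat\Omega\to C_0$. We make $w$ equivariant by choosing its coefficients at the vertices $(U,1)$ first.

The sum $m$ of the coefficients of $w$ is $\widehat\beta$-invariant, hence constant. Fix $U_0\in\cP$. Adding a multiple of $(U_0,1)+(U_0,-1)$ to $w$, we may assume $m\in\{0,1\}$. Put $v(\eta,a)=(U_0,a)$. Since $\mathcal G$ is connected, $w-mv=\partial y$ for an equivariant $y$. Then
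\[
\ell'=\ell-\nabla y\qquad\text{satisfies}\qquad\partial\ell'=m\nabla v .
\]

Suppose $m=0$, and put $h=(1-s)/2$. The functional $h^-$ vanishes on cycles, since $2h^-(e,a)=a-s(e)a$. Thus $h^-\ell'=0$, which gives $\kappa'[h]=0$. So $h=f-s\cdot(f\circ\alpha)$ for some $f$. The odd-valued function $f'=1-2f$ then satisfies $s\cdot(f'\circ\alpha)=f'$, a contradiction. Therefore $m=1$.

\smallskip\noindent\textbf{Step 3. Eulerian paths.}
Take first-return towers for $\beta$ over a small clopen set on which $y(\cdot,1)$ is constant. For a base point $\eta$ with return time $r$, consider the chain $\sum_{j<r}\ell'(\widehat\beta^j(\eta,1))$. Its coefficients sum to $r$. They are all positive if the towers are tall, because $\widehat\beta$ is minimal, $\ell$ takes every edge as a value, and $y$ is bounded. Its boundary is $v(\widehat\beta^r(\eta,1))-v(\eta,1)$.

By Euler's theorem, this chain is a directed path of length $r$ from $v(\eta,1)$ to $v(\widehat\beta^r(\eta,1))$. Choose the path locally constantly in $\eta$. Let $\ell''(\widehat\beta^j(\eta,1))$, $0\le j<r$, be its successive edges, and extend $\ell''$ equivariantly. The sums of $\ell''-\ell'$ over the lifted towers vanish. So $\ell''-\ell$ is $\nabla$ of an equivariant map.

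Write $\ell''(\eta,1)=(e(\eta),\ep'(\eta))$. Every member of $\mathcal E$ occurs, so there is a homeomorphism $g':\Omega_2\to\Omega_1$ with $g'\eta\in e(\eta)$. By Step 1, $(g',\ep')$ satisfies \eqref{eq:classes} for all $f:\mathcal E\to\Z$. Along each $\widehat\beta$-orbit, including across the roofs, consecutive values of $\ell''$ are consecutive edges. This means that $g'\beta\eta$ and $\alpha g'\eta$ lie in the same member of $\cP$, and that
\[
\ep'(\beta\eta)\,t(\eta)\,\ep'(\eta)=s(g'\eta).
\]

Cover $g'$ by the identity or a reflection according to $\ep'$. Let $\cP$ run through a refining sequence with mesh tending to zero, and argue symmetrically in the other direction. We obtain a formal approximate conjugacy satisfying \eqref{eq:K}. Let $\Phi$ be an isomorphism inducing $k$. As $K_*(C(X))$ is torsion-free, it maps onto $K_*(C(X);\Z/p)$ for every $p\ge2$, and likewise for $Y$. Hence \eqref{eq:K} holds in total $K$-theory.
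\end{proof}

\section{Return-tower corrections}\label{sec:towers}

Throughout this section $T=\alpha\times\varphi$ is minimal and almost isometric. A minimal homeomorphism $S=\beta\times\psi$ of the same space $X$ is \emph{admissible} if it satisfies (I2) and $\psi_\omega\in G_0\varphi_\omega$ for all $\omega$. We keep the notation $\omega_j=\beta^j\omega$ and $\varphi_j=\varphi_{\omega_j}$.

A \emph{$\delta$-perturbation} of length $n$ at $\omega$ is a sequence $q_0,\dots,q_{n-1}$ with $q_j\in V_\delta\varphi_j$. Its \emph{support} is $\{j:q_j\ne\varphi_j\}$, and its \emph{product} is $q_{n-1}\cdots q_0$.

\subsection{Matching the return map}

\begin{lem}\label{lem:closing}
For every $\ep\in(0,1)$ there are $\delta\in(0,\ep)$, $\theta>0$ and a neighborhood $\cN$ of $\alpha$ with the following property. Let $S$ be admissible with $\beta\in\cN$, and let $n$ be sufficiently large, depending on $S$. Then any $\delta$-perturbation of length $n$ at any $\omega$, with support of size at most $\theta n$, can be turned into an $\ep$-perturbation with product $\psi^{(n)}_\omega$ by changing only its last $\lfloor\ep n\rfloor$ terms.
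\end{lem}

\begin{proof}
Take $E$, $\cN$ and $P_j$ from Lemma~\ref{lem:frames} for $\ep/2$. Choose $\delta_0>0$ and $\delta\in(0,\ep)$ such that
\[
gV_{\delta_0}g^{-1}\subset V_{\ep/2},\qquad gV_\delta g^{-1}\subset V_{\delta_0}\qquad(g\in E).
\]
Write $|\cdot|=|\cdot|_{\delta_0}$. For a $\delta$-perturbation put $\widehat q_j=P_{j+1}^{-1}q_jP_j$. This element lies in $V_{\delta_0}\cdot(E\varphi(\Omega_1)E\cap G_0)$, so $|\widehat q_j|\le c$ for a constant $c$.

By (I2), choose $N$ such that $|\cdot|\le\ep N/4$ on $E\varphi^{(N)}_\omega E\cap G_0$ for all $\omega$. The set $\{g\in G_0:|g|\le\ep N/4\}\cup(G\setminus G_0)$ is open. After shrinking $\cN$, the same bound therefore holds for the $N$-fold products of $\varphi$ over every $\beta\in\cN$. Put $\theta=\ep/(4cN)$.

Let $m=n-\lfloor\ep n\rfloor$, and cut $[0,m)$ into intervals of length $N$ and a remainder. The product of the $\widehat q_j$ over a full interval missing the support has length at most $\ep N/4$. Over any other interval it has length at most $cN$. Thus
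\[
|\widehat q_{m-1}\cdots\widehat q_0|\le\ep n/4+cN(\theta n+1)=\ep n/2+cN .
\]
By admissibility, $P_n^{-1}\psi^{(n)}_\omega$ lies in $G_0$ and has length $o(n)$. For large $n$ we can therefore write
\[
P_n^{-1}\psi^{(n)}_\omega=v_{n-1}\cdots v_m\,\widehat q_{m-1}\cdots\widehat q_0,\qquad v_j\in V_{\delta_0}.
\]
For $j\ge m$, replace $q_j$ by
\[
P_{j+1}v_jP_j^{-1}=(P_{j+1}v_jP_{j+1}^{-1})(P_{j+1}P_j^{-1})\in V_\ep\varphi_j .
\]
The new product telescopes to $\psi^{(n)}_\omega$.
\end{proof}

\subsection{Pseudo-orbits with prescribed averages}

An invariant measure need not be approximated by true orbits over a given segment of the base. The next lemma shows that pseudo-orbits with rare jumps suffice, provided the segment has the right frequencies.

\begin{lem}\label{lem:selection}
Let $f\in C(X,\R^p)$ with $\|f\|\le1$, and let $\ep,\delta>0$. There are a clopen partition $\cP$ of $\Omega_1$, a number $\ep'>0$, an integer $n_0$ and a neighborhood $\cN$ of $\alpha$ with the following property. For $\beta\in\cN$, $\omega\in\Omega_1$ and $n\ge n_0$ there is a set $J\subset[0,n)$ with $|J|\le\ep n$ such that, whenever $z_0\in F$ and $\mu\in M(T)$ satisfies
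\begin{equation}\label{eq:freq}
\Bigl|\mu(U\times F)-\frac1n\#\{j<n:\omega_j\in U\}\Bigr|<\ep'\qquad(U\in\cP),
\end{equation}
there are $z_1,\dots,z_n\in F$ with $z_{j+1}=\varphi_jz_j$ for $j\notin J$, with $\dist(z_{j+1},\varphi_jz_j)<\delta$ for $j\in J$, and with
\[
\Bigl\|\frac1n\sum_{j<n}f(\omega_j,z_j)-\int f\,d\mu\Bigr\|<\ep .
\]
\end{lem}

\begin{proof}
Take frames $P_j\in E$ for $\delta/2$. Given $z,z'\in F$, let $y_0,\dots,y_L$ be equally spaced on a shortest geodesic from $z$ to $P_L^{-1}z'$. Since $E$ is equicontinuous, for one fixed large $L$ the points $P_jy_j$ form a $\delta$-pseudo-orbit from $z$ to $z'$. This works for all $\beta\in\cN$ and all $\omega$.

Let $\cP$ be a Kakutani--Rokhlin partition for $\alpha$, with bases $B_i$ and heights $h_i\ge H>10L/\ep$. After refining the bases, there are $f_i\in C(F,\R^p)$ with $\|f_i\|\le h_i$ and
\[
\Bigl\|\sum_{j<h_i}f(T^j(\omega,z))-f_i(z)\Bigr\|\le1\qquad(\omega\in B_i,\ z\in F).
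\]
Shrink $\cN$ so that every $\beta\in\cN$ has the same towers, and so that this estimate holds for $\beta\times\varphi$ with $2$ in place of $1$. Put $\ep'=\ep/(4\sum_ih_i)$. Integration over the bases gives points $a_i$ in the convex hull of $f_i(F)$ with
\[
\Bigl\|\int f\,d\mu-\sum_i\mu(B_i\times F)\,a_i\Bigr\|\le1/H .
\]

The segment $\omega_0,\dots,\omega_{n-1}$ makes $n_i$ complete passages through the $i$-th tower, and at most two incomplete passages in all. By \eqref{eq:freq}, $|n_i/n-\mu(B_i\times F)|<\ep'+1/n$. By Carath\'eodory's theorem, $a_i$ is a convex combination of $p+1$ values of $f_i$. Rounding the weights, we assign a point of $F$ to each of the $n_i$ passages so that the values of $f_i$ at these points sum to $n_ia_i+O(1)$. The implied constants depend only on $p$ and $\cP$.

Let $J$ consist of the first $L$ times of each complete passage. Then $|J|\le nL/H\le\ep n$. In each complete passage, use these $L$ steps to join the orbit of the assigned point. At all other times follow $\varphi$. The sum of $f$ over a passage differs from the value of $f_i$ at the assigned point by at most $2L+2$. The total error in the average is therefore at most
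\[
(2L+3)/H+\ep'\sum_ih_i+O(1/n)\le3\ep/4+O(1/n).\qedhere
\]
\end{proof}

\subsection{Correction with prescribed invariant measures}

\begin{prop}\label{prop:correction}
Let $f\in C(X,\R^p)$ and $\ep>0$. There are a clopen partition $\cP$ of $\Omega_1$ and a neighborhood $\cN$ of $\alpha$ such that the following hold for every admissible $S$ with $\beta\in\cN$.
\begin{enumerate}
\item[(i)] There is a homeomorphism $C=\id\times c$, with $c:\Omega_1\to G_0$, such that the fiber map of $CSC^{-1}$ at each $\omega$ lies in $V_\ep\varphi_\omega$.
\item[(ii)] Suppose that $d\ge2$, and that $\Lambda:M(S)\to M(T)$ is continuous and affine with $\Lambda\nu(U\times F)=\nu(U\times F)$ for all $\nu$ and all $U\in\cP$. Then $C$ can be chosen so that, in addition,
\[
\Bigl\|\int f\circ C\,d\nu-\int f\,d\Lambda\nu\Bigr\|\le\ep\qquad(\nu\in M(S)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\|f\|\le1$ and $\ep<1/2$, and it suffices to obtain $15\ep$ in (ii). Take $\delta$, $\theta$ and $\cN$ from Lemma~\ref{lem:closing}. If $d\ge2$, take $\delta'$ from Lemma~\ref{lem:NS} for $\delta/2$. Apply Lemma~\ref{lem:selection} to $f$, $\min(\ep,\theta/2)$ and $\delta'$. This gives $\cP$ and $\ep'$, and we shrink $\cN$ accordingly. Steps 1--3 concern (ii).

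\smallskip\noindent\textbf{Step 1. Assigning measures to orbit segments.}
Continuous functions on $X$ give a dense subspace of $\Aff M(S)$. So there is $f^\sharp\in C(X,\R^p)$ with
\begin{equation}\label{eq:sharp}
\Bigl\|\int f^\sharp\,d\nu-\int f\,d\Lambda\nu\Bigr\|<\ep\qquad(\nu\in M(S)).
\end{equation}
Put $f^\sharp_n=n^{-1}\sum_{j<n}f^\sharp\circ S^j$. For large $n$, the empirical measure of any orbit segment of length $n$ is close to some $\nu\in M(S)$. Taking $\mu=\Lambda\nu$, we find for every $x=(\omega,z)$ a measure $\mu\in M(T)$ which satisfies \eqref{eq:freq} and
\begin{equation}\label{eq:assign}
\Bigl\|f^\sharp_n(x)-\int f\,d\mu\Bigr\|<2\ep .
\end{equation}
In particular $\|f^\sharp_n\|\le2$.

We claim that for all large $r$ and all $\omega$ there is an $\ep$-perturbation of length $r$ at $\omega$ whose partial products $Q_j=q_{j-1}\cdots q_0$ satisfy $Q_r=\psi^{(r)}_\omega$ and
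\begin{equation}\label{eq:pointwise}
\Bigl\|\frac1r\sum_{j<r}f(\omega_j,Q_jz)-f^\sharp_r(\omega,z)\Bigr\|<14\ep\qquad\text{for every }z\in F.
\end{equation}

\smallskip\noindent\textbf{Step 2. Triangulations in general position.}
Fix an integer $M>d/\ep$. Cut $[0,r)$ into $M$ consecutive blocks with starting times $t_m$ and lengths $n_m$ within $1$ of $r/M$. We take $r$ so large that Step 1 and both lemmas apply to these lengths.

Choose a smooth triangulation of $F$ so fine that, for every $m$ and every simplex $\Delta$,
\begin{equation}\label{eq:mesh}
\operatorname{diam}\bigl(\varphi_{t_m}\psi^{(t_m)}_\omega\Delta\bigr)<\delta/2,\qquad
\operatorname{diam}f^\sharp_{n_m}\bigl(S^{t_m}(\{\omega\}\times\Delta)\bigr)<\ep .
\end{equation}
Move it by $M$ generic diffeomorphisms close to the identity, obtaining triangulations $\mathcal T_1,\dots,\mathcal T_M$ which still satisfy \eqref{eq:mesh}. By transversality, no point lies in more than $d$ of their $(d-1)$-skeleta. By compactness, these skeleta have open neighborhoods $O_1,\dots,O_M$ such that no point lies in more than $d$ of the sets $O_m$.

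\smallskip\noindent\textbf{Step 3. Steering on one block.}
Fix $m$. Transport $\mathcal T_m$ and $O_m$ by $\psi^{(t_m)}_\omega$ to the first fiber of the block, and call the results $\mathcal T$ and $O$. Put $n=n_m$, and for the moment number the times of the block from $0$.

For each $d$-simplex $\Delta$ of $\mathcal T$, choose an interior point $z_0^\Delta$. Lemma~\ref{lem:selection} and \eqref{eq:assign} give a pseudo-orbit $(z_j^\Delta)$ whose $f$-average is at distance less than $3\ep$ from $f^\sharp_n(\omega_0,z_0^\Delta)$. Its jumps are smaller than $\delta'$ and occur in a set $J$ independent of $\Delta$, with $|J|\le\theta n/2$. It depends continuously on its landing points $z^\Delta_{j+1}$, $j\in J$, and the conditions on it are open. So we may make the landing points at each time distinct for different simplices. The pseudo-orbits are then distinct at all times.

By Lemma~\ref{lem:NS}, there is a $\delta/2$-perturbation $(q_j)$ supported in $J$ with $q_jz_j^\Delta=z_{j+1}^\Delta$ for all $j$ and $\Delta$. The bound $3\ep$ also holds for its orbits starting in some neighborhood $N_\Delta$ of $z_0^\Delta$.

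The set $\Delta\setminus O$ is a compact subset of the interior of $\Delta$. Hence there is $v\in G_0$ which fixes the $(d-1)$-skeleton, preserves each $\Delta$, and maps $\Delta\setminus O$ into $N_\Delta$. Replace $q_0$ by $q_0v$. By \eqref{eq:mesh} we have $\varphi_0v\varphi_0^{-1}\in V_{\delta/2}$, so the result is a $\delta$-perturbation. Its support has size at most $\theta n$. Lemma~\ref{lem:closing} turns it into an $\ep$-perturbation with product $\psi^{(n)}_{\omega_0}$.

For $z\notin O$, the $f$-average along the resulting orbit of $z$ differs from $f^\sharp_n(\omega_0,z)$ by at most
\[
3\ep+2/n+\ep+2\ep\le7\ep .
\]
The last three terms account for time $0$, for \eqref{eq:mesh}, and for the final $\lfloor\ep n\rfloor$ steps. For $z\in O$ the difference is at most $3$.

Now concatenate the blocks. Each has the same product as $\psi$, so $Q_{t_m}=\psi^{(t_m)}_\omega$ and $Q_r=\psi^{(r)}_\omega$. A point $z$ in the first fiber of the whole segment therefore has error at most $7\ep$ on block $m$, unless $z\in O_m$. There are at most $d$ exceptional blocks, of total length at most $2\ep r$. The overall error is at most $13\ep$, which proves the claim.

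\smallskip\noindent\textbf{Step 4. The conjugating map.}
Take first-return towers for $\beta$ over a clopen set $Z$ with large return times. For $\omega\in Z$ with return time $r$, choose an $\ep$-perturbation with product $\psi^{(r)}_\omega$. For (i), it comes from Lemma~\ref{lem:closing} applied to $q_j=\varphi_j$. For (ii), it comes from the claim. For $\omega'$ near $\omega$, put
\[
c_{\beta^j\omega'}=Q_j\bigl(\psi^{(j)}_{\omega'}\bigr)^{-1}\in G_0\qquad(0\le j<r).
\]
This is the identity for $j=0$. The conjugated fiber maps are $q_j$ for $j<r-1$, and $\psi^{(r)}_{\omega'}Q_{r-1}^{-1}$ on the roof. At $\omega'=\omega$ the latter equals $q_{r-1}$. Hence the conclusion of (i), and \eqref{eq:pointwise} in case (ii), hold for all $\omega'$ in a clopen neighborhood of $\omega$.

A finite clopen partition of $Z$ subordinate to these neighborhoods defines $C$ and proves (i). In case (ii), $CS^j(\omega',z)=(\beta^j\omega',Q_jz)$. Multiplying \eqref{eq:pointwise} by $r$ and integrating over $Z\times F$ gives $\|\int(f\circ C-f^\sharp)\,d\nu\|\le14\ep$. Now use \eqref{eq:sharp}.
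\end{proof}

\section{Determinants and approximate unitary equivalence}\label{sec:aue}

\subsection{Absorbing the determinant}

We return to systems $T$ on $X$ and $S$ on $Y$.

\begin{prop}\label{prop:aue}
Let $T$ and $S$ be minimal and almost isometric. Let $\Phi:A\to B$ be an isomorphism with trace map $\Lambda$. Suppose that $\gamma_nS\gamma_n^{-1}\to T$, that $j_B\gamma_n^*$ eventually agrees with $\Phi j_A$ on each element of $\underline K(C(X))$, and that
\begin{equation}\label{eq:traces}
\sup_{\nu\in M(S)}\Bigl|\int f\circ\gamma_n\,d\nu-\int f\,d\Lambda\nu\Bigr|\to0\qquad(f\in C(X)).
\end{equation}
Then there are isomorphisms $\Phi_n:A\to B$, with the same $KL$-class and trace map as $\Phi$, such that $\|\Phi_nj_A(f)-j_B(f\circ\gamma_n)\|\to0$ for all $f$. If $S$ is rigid, one can take $\Phi_n=\Ad(u_n)\circ\Phi$.
\end{prop}

\begin{proof}
Put $a=\Phi j_A$ and $b_n=j_B\gamma_n^*$. By Proposition~\ref{prop:TR1}, $A,B\in\mathcal A_1$ and $W_B$ is a Banach space. Let $W_\infty$ be the vector space of all sequences in $W_B$ modulo null sequences. For a unitary $u$ over $C(X)$, the element
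\[
e_n(u)=\Det(b_n(u)a(u)^*)
\]
is defined for large $n$, and so gives $e(u)\in W_\infty$. The map $e$ is a homomorphism, since $\Det$ vanishes on commutators. By \eqref{eq:traces} it vanishes on exponentials. It therefore factors through $K_1(C(X))$.

The unitary $a(u\circ T)$ is conjugate to $a(u)$. Also $\|b_n(u\circ T)-j_B(u\circ\gamma_nS)\|\to0$, and $j_B(u\circ\gamma_nS)$ is conjugate to $b_n(u)$. Hence $e(u\circ T)=e(u)$. By the Pimsner--Voiculescu sequence, $e$ factors through the subgroup $j_{A*}K_1(C(X))$ of $K_1(A)$.

Since $W_\infty$ is divisible, $e$ extends to $K_1(A)$. Compose it with a linear section of the quotient map onto $W_\infty$. This yields homomorphisms $\theta_n:K_1(A)\to W_B$ with
\[
e_n(u)-\theta_n[j_Au]\to0\qquad\text{for all }u.
\]
Theorem~\ref{thm:Lin}(i) gives isomorphisms $\Phi_n'$ with the $KL$-class and trace map of $\Phi$, and with $\Det(\Phi'_n(v)\Phi(v)^*)=\theta_n[v]$. Theorem~\ref{thm:Lin}(ii) now applies to $a_n=\Phi_n'j_A$ and $b_n$. Put $\Phi_n=\Ad(u_n)\circ\Phi_n'$. If $S$ is rigid, then $W_B=0$ and we take $\Phi_n'=\Phi$.
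\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:invariant}]
Assume (1). Since $G_0$ is open, the maps $\gamma_n,\sigma_n$ form a formal approximate conjugacy. Two sequences of homomorphisms that are asymptotic in the point-norm topology eventually agree on each element of total $K$-theory. So (3) holds with $\Phi=\Phi_1$. Clearly (3) implies (2).

Assume (3), and let $\Lambda$ be the trace map of $\Phi$. For large $n$ the system $S_n=\gamma_nS\gamma_n^{-1}$ is admissible, and its base map tends to $\alpha$. Define $\Lambda_n:M(S_n)\to M(T)$ by $\Lambda_n(\gamma_{n*}\nu)=\Lambda\nu$. For a clopen set $U\subset\Omega_1$, applying traces to \eqref{eq:K} gives
\[
\Lambda\nu(U\times F)=(\gamma_{n*}\nu)(U\times F)\qquad(\nu\in M(S))
\]
for all large $n$.

Let $f_1,f_2,\dots$ be dense in $C(X,\R)$. For each $m$, the hypotheses of Proposition~\ref{prop:correction} for $f=(f_1,\dots,f_m)$ and $\ep=1/m$ are thus met by $S_n$ and $\Lambda_n$ when $n$ is large. Letting $m$ increase slowly with $n$, we obtain corrections $C_n$ such that $\gamma_n'=C_n\gamma_n$ satisfies $\gamma_n'S\gamma_n'^{-1}\to T$. The maps $\gamma_n'$ and $\gamma_n$ agree on total $K$-theory.

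If $d\ge2$, part (ii) of that proposition gives \eqref{eq:traces} for $\gamma_n'$. If $d=1$, we use rigidity as in \cite{LLW}. For any $\nu_n\in M(S)$, each limit point of $(\gamma'_{n*}\nu_n,\Lambda\nu_n)$ is a pair of $T$-invariant measures with the same projection to $\Omega_1$. The two measures are equal, and \eqref{eq:traces} follows.

Proposition~\ref{prop:aue} now provides the isomorphisms $\Phi_n$. The same argument for $\Phi^{-1}$ and $\sigma_n$ provides the $\Psi_n$. This proves (1), with $\Phi_n$ and $\Psi_n$ of the stated form.

The remaining equivalences, including Theorem~\ref{thm:invariant}, follow from Propositions~\ref{prop:trivial} and~\ref{prop:sphere}. Finally, for a rigid system the trace simplex is the state space of $K_0$. So for two rigid systems every ordered unital $k$ determines a compatible $\Lambda$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

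\subsection{Translations of the Heisenberg manifold}

Here $K$-theory sees a rotation vector only modulo a subgroup containing $\Z^2$, whereas the dynamics determines a real vector.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Let $F=H/\Gamma$, where $H$ and $\Gamma$ are the real and integer Heisenberg groups. The abelianization $p:F\to\T^2$ is an isomorphism on $H_1$ and kills the center of $\pi_1(F)$. For $v\in\R^2$, let $L_v\in G_0$ be left translation by an element of $H$ lying over $v$.

Choose $v$ with $1,v_1,v_2$ rationally independent, and put $v'=v+e_1$, where $e_1=(1,0)$. All nonzero powers of $L_v$ and $L_{v'}$ are minimal and uniquely ergodic \cite{Parry}. If $\alpha$ is the dyadic odometer, then $T=\alpha\times L_v$ and $S=\alpha\times L_{v'}$ are therefore minimal and uniquely ergodic.

For a unitary $u$ over $F$, the map $\det u$ is homotopic to $\chi\circ p$ for a character $\chi\in\Z^2$. Hence $R_T[u]=\langle\chi,v\rangle$ and $R_S[u]=\langle\chi,v'\rangle$ modulo $\Z[1/2]$. These are equal. So (4) holds, and (2) follows from Proposition~\ref{prop:trivial}.

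For $f\in G_0$, let $D_f:F\to\R^2$ be the lift of $p\circ f-p$ obtained by continuation along an isotopy from the identity. A loop in $G$ traces a central element of $\pi_1(F)$, so $D_f$ does not depend on the isotopy. It is continuous in $f$, and $D_{fg}=D_f\circ g+D_g$. Also $D_{L_v}=v$.

Suppose that $\gamma_n$ belongs to an approximate $K$-conjugacy. For large $n$, the fiber maps of $\gamma_nS\gamma_n^{-1}$ lie in $G_0$. The isotopy class of the fiber map $\gamma_{n,\eta}$ is then invariant under the odometer, hence constant. Write $\gamma_{n,\eta}=c_\eta g$ with $c_\eta\in G_0$, and $p\circ g=M_np+b$ with $M_n\in GL_2(\Z)$ and $b\in C(F,\R^2)$. Put $b'(\eta,z)=b(z)+D_{c_\eta}(gz)$. The displacement of $\gamma_nS\gamma_n^{-1}$ at $\gamma_n(y)$ is
\[
M_nv'+b'(Sy)-b'(y).
\]
It tends uniformly to $v$, and integration gives $M_nv'\to v$.

By \eqref{eq:K} and \eqref{eq:split}, for each character $\chi$ the class $[1]\otimes[\chi\circ M_np]$ in $D_\alpha\otimes K^1(F)$ is eventually constant. Taking determinants shows that $M_n$ is eventually equal to a fixed $M$. Then $(1-M)v=Me_1$. Rational independence forces $M=1$, and then $e_1=0$, which is absurd.
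\end{proof}

The same computation, with $-M$ in place of $M$, shows that $T$ is not approximately $K$-conjugate to $S^{-1}$ either.

\subsection{Isometries of the torus}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Let $(\Omega,\alpha)$ be the Fibonacci subshift on the letters $a,b$. It is uniquely ergodic, and $D_\alpha$ is free on $[1_a],[1_b]$. Signs modulo coboundaries form the group $D_\alpha/2D_\alpha$. Its three nonzero classes are represented by $s=-1$, $t=1-2\cdot1_a$ and $st$.

The group $Q_s$ is the first \v Cech cohomology of the suspension with integer coefficients twisted by $s$, and similarly for $t$. The substitution $a\mapsto ab$, $b\mapsto a$ induces a homeomorphism of the suspension. Its matrix has order three modulo $2$, so it permutes the three classes transitively. Hence $Q_s\cong Q_t$.

\smallskip\noindent\textbf{Step 1. The systems.}
On $\Omega\times\T^2$ put
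\[
T(\omega,z)=(\alpha\omega,s(\omega)z+\xi(\omega)),\qquad
S(\omega,z)=(\alpha\omega,t(\omega)z+\xi'(\omega)).
\]
We check that $T$ is minimal and uniquely ergodic for generic $\xi\in C(\Omega,\T^2)$. The argument works for any sign, so it applies to $S$ as well. Fix $f\in C(\Omega)$, a nontrivial character $\chi$ and $\ep>0$. The set of $\xi$ for which some Birkhoff average of $f\otimes\chi$ has norm less than $\ep$ is open.

To see that it is dense, take tall towers. Along a column of height $r$, put $e_j=s(\omega_0)\cdots s(\omega_{j-1})$ and add $e_{j+1}\theta$ to $\xi(\omega_j)$, where $\theta\in\T^2$. The sum of $f\otimes\chi$ along the column becomes
\[
\chi(z)\sum_{e_j=1}c_j\chi(\theta)^j+\overline{\chi(z)}\sum_{e_j=-1}c_j\chi(\theta)^{-j},
\qquad|c_j|\le\|f\|,
\]
with $c_j$ independent of $z$ and $\theta$. Both sums have $L^2$-norm $O(\sqrt r)$ in $\theta$. For large $r$, some $\theta$ in a prescribed neighborhood of $0$ makes both smaller than $\ep r/4$. Choosing $\theta$ locally constant on the bases proves density.

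By Baire's theorem, for generic $\xi$ the only invariant measure is the product of the base measure and Haar measure. It has full support, so $T$ is also minimal.

\smallskip\noindent\textbf{Step 2. Condition (2).}
Fiber maps of degree one act trivially on $K^0(\T^2)$. The Pimsner--Voiculescu sequence gives
\[
K_0(A)=K_0(B)=D_\alpha^2,\qquad K_1(A)=Q_s^2\oplus\Z^2,\qquad K_1(B)=Q_t^2\oplus\Z^2,
\]
with the same trace pairing on $K_0$. Let $k_0$ be the identity, and let $k_1$ be induced by an isomorphism $Q_s\to Q_t$. For locally constant $m:\Omega\to SL_2(\Z)$, the homeomorphism $(\omega,z)\mapsto(\omega,m(\omega)^{\mathsf T}z)$ acts trivially on $K^0$. On $K^1=C(\Omega,\Z^2)$ it acts as multiplication by $m$. To obtain \eqref{eq:K}, it therefore suffices to show that, for any nonempty clopen $U$, the four entries of $m1_U$ can have arbitrary classes in $Q_t$.

By minimality, every class has a representative supported in any given nonempty clopen set. Split $U$ into four such sets, and on them use matrices of the respective forms
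\[
\begin{pmatrix}*&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}1&*\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\ *&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&*\end{pmatrix}.
\]
Each free entry adjusts one of the four classes. Doing this on the members of finer and finer partitions gives $\gamma_n$. The maps $\sigma_n$ are obtained symmetrically.

\smallskip\noindent\textbf{Step 3. Failure of (1).}
Suppose that $\gamma S\gamma^{-1}$ is close to $T$. The linear parts $m(\omega)\in GL_2(\Z)$ of the fiber maps of $\gamma$ then satisfy $m(\alpha\omega)t(\omega)m(\omega)^{-1}=-1$, that is, $m\circ\alpha=st\,m$. The sign of the first nonzero entry of $m$ exhibits $st$ as a coboundary, a contradiction.
\end{proof}

\end{document}
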